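\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}

\title{Survival probabilities of random walks in convex cones\\ without moment assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a random walk $S_n$ in $\R^d$ with an arbitrary step distribution, and a closed convex cone $C$. We prove that the walk eventually stays in $C$ if and only if
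\[
\sum_{n\ge1}\frac1n\,\PP[S_n\notin C]<\infty,
\]
and we turn this condition into an explicit integral test on the law of one step. We also determine which moments of the last exit time are finite. For a half-line these are theorems of Spitzer, of Kesten and Erickson, and of Kesten and Maller. Their usual tool, the identity of Sparre Andersen, fails for cones. Its role is taken by a deterministic inequality between the partial sums and the cycle sums of a permutation, with a constant that depends neither on the cone nor on the dimension. We also obtain two-sided bounds for the survival probability up to a finite time, and a criterion for the convex hull of the walk to absorb the origin almost surely.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $X,X_1,X_2,\dots$ be i.i.d.\ random vectors in $\R^d$ with partial sums $S_0=0$, $S_k=X_1+\dots+X_k$. For a Borel set $C$ write
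\[
\tau=\inf\{k\ge1:S_k\notin C\},\qquad L=\sup\{k\ge1:S_k\notin C\},\qquad q_k=\PP[S_k\notin C],
\]
where $\inf\varnothing=\infty$ and $\sup\varnothing=0$. The walk \emph{survives} up to time $n$ if $\tau>n$. For convex $C$ this means that $\conv(S_1,\dots,S_n)\subset C$.

For a half-line the survival problem is completely solved. The identity of Sparre Andersen~\cite{SA} gives the law of $\tau$ in terms of the numbers $q_k$. Spitzer~\cite{Sp} showed that $L<\infty$ exactly when $\sum q_k/k$ converges. Erickson~\cite{Er}, building on Kesten~\cite{Ke}, expressed this condition through the law of $X$. The moments of $L$ were characterized by Janson~\cite{Ja} for integrable steps and by Kesten and Maller~\cite{KM} in general.

Part of this theory has recently been carried to $\R^d$. Extending the formula of Kabluchko, Vysotsky and Zaporozhets~\cite{KVZ} for symmetric walks, Bolotin and Zaporozhets~\cite{BZ} proved that every random walk satisfies
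\begin{equation}\label{eq:BZ}
\PP\bigl[0\notin\conv\{S_1,S_2,\dots\}\bigr]=\PP\bigl[0\notin\conv(\Pi)\bigr],
\end{equation}
where $\Pi$ is a Poisson process with intensity $\sum_k k^{-1}\PP[S_k\in\cdot\,]$. Their method applies to the event that the hull \emph{misses} a convex set, because its indicator is a valuation.

For the event that the hull \emph{lies in} a cone, the analogous identity is false. For example, let the two coordinates of a planar step be independent, symmetric and continuous. The probability of survival in a quadrant then has order $n^{-1}$, whereas the formula of Sparre Andersen would give $n^{-3/4}$. Factorization identities for cones exist~\cite{GS,MP}, but they involve the whole path. Sharp asymptotics are known under moment assumptions~\cite{DW,Du,GR}. For arbitrary steps, L\'opez Hern\'andez and Wade~\cite{LW} studied the directions visited by the walk and the growth of its hull.

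We show that the criteria of the one-dimensional theory hold for every convex cone, although the identity behind them does not.

The starting point is combinatorial, as in~\cite{BZ}. Given $x_1,\dots,x_n$ and $\sigma\in\Sym_n$, let $s_k(\sigma)=x_{\sigma(1)}+\dots+x_{\sigma(k)}$. Let $\mathcal C(\sigma)$ be the set of cycles of $\sigma$, and let $s_\gamma=\sum_{i\in\gamma}x_i$ for a cycle $\gamma$. A set $C$ is a \emph{semigroup} if $C+C\subset C$; every convex cone is one.

\begin{theorem}\label{th:det}
Let $C$ be a semigroup in a commutative group, let $x_1,\dots,x_n$ be elements of the group, and let $1\le\ell\le n$. Then
\[
\#\bigl\{\sigma\in\Sym_n:\ s_k(\sigma)\notin C\text{ for some }k\ge\ell\bigr\}
\le3\sum_{\sigma\in\Sym_n}\#\bigl\{\gamma\in\mathcal C(\sigma):\ |\gamma|\ge\ell/4,\ s_\gamma\notin C\bigr\}.
\]
\end{theorem}

Averaging gives a maximal inequality with the same set $C$ on both sides, and a substitute for the identity of Sparre Andersen.

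\begin{theorem}\label{th:bounds}
For every random walk, every Borel semigroup $C\subset\R^d$ and all $1\le\ell\le n$,
\begin{equation}\label{eq:max}
\PP[S_k\notin C\text{ for some }\ell\le k\le n]\le3\sum_{\ell/4\le k\le n}\frac{q_k}k .
\end{equation}
Moreover,
\begin{equation}\label{eq:two}
\exp\Bigl\{-36\sum_{k=1}^n\frac{q_k}k\Bigr\}\le\PP[\tau>n]\le\exp\Bigl\{-\sum_{k=1}^n\frac{q_k}k\Bigr\},
\end{equation}
where the upper bound always holds and the lower bound holds if $q_1,\dots,q_n\le1/48$. Finally, $L<\infty$ almost surely if $\sum_kq_k/k<\infty$, and $L=\infty$ almost surely otherwise.
\end{theorem}

The expected number of points of $\Pi$ outside $C$ is $\sum_kq_k/k$. So the walk has finitely many positions outside $C$ exactly when $\Pi$ has finitely many points there.

The main result decides this from the law of $X$. Let $C$ be a closed convex cone, with dual cone $C^*=\{u:\ip xu\ge0\text{ for all }x\in C\}$. Define
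\begin{equation}\label{eq:J}
m_u(y)=\E\min\bigl(\ip Xu^+,y\bigr),\qquad
J(x)=\sup_{u\in C^*:\ \ip xu<0}\ \frac{|\ip xu|}{m_u(|\ip xu|)},
\end{equation}
with $y/0=\infty$ for $y>0$. The function $J$ is lower semicontinuous and vanishes on $C$. Informally, $J(x)$ is the number of steps needed to make up for the jump $x$ in the worst direction. We call the walk \emph{genuinely $d$-dimensional} if no hyperplane through the origin carries the law of $X$. This can always be arranged by passing to a subspace.

\begin{theorem}\label{th:main}
Let the walk be genuinely $d$-dimensional, and let $C\subset\R^d$ be a closed convex cone. The following statements are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is $x\in\R^d$ such that $\PP[x+S_n\in C\text{ for all }n\ge1]>0$.
\item Almost surely, $S_n\in C$ for all sufficiently large $n$.
\item $\sum_nq_n/n<\infty$.
\item $\E J(X)<\infty$, and $\E\ip Xu>0$ for every nonzero $u\in C^*$ such that $\ip Xu$ is integrable.
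\end{enumerate}
If they hold, then for every $\alpha>0$
\begin{equation}\label{eq:mom}
\E L^\alpha<\infty\quad\Longleftrightarrow\quad\sum_{n\ge1}n^{\alpha-1}q_n<\infty\quad\Longleftrightarrow\quad\E J(X)^{1+\alpha}<\infty .
\end{equation}
\end{theorem}

For a half-space, (d) is Erickson's test. For a curved cone it is not enough to test each supporting half-space separately: the supremum in~\eqref{eq:J} cannot be moved outside the expectation (Example~\ref{ex:round}). For absorption, in contrast, fixed half-spaces suffice. This determines when the probability in~\eqref{eq:BZ} is positive.

\begin{corollary}\label{cor:abs}
For a genuinely $d$-dimensional walk, $\PP[0\notin\conv\{S_1,S_2,\dots\}]>0$ if and only if some half-space $\{x:\ip xu\ge0\}$, $u\ne0$, satisfies \textup{(d)}. Otherwise $\conv\{S_1,S_2,\dots\}=\R^d$ almost surely.
\end{corollary}

To our knowledge, Theorems~\ref{th:det}--\ref{th:main} are new, with two qualifications. First, the upper bound in~\eqref{eq:two} adapts the cyclic argument of Feller~\cite[Chapter~XII]{Fe} and is close to the identities of~\cite{GS,MP}; we include it as a tool. Second, Theorem~\ref{th:main} reduces to the one-dimensional results if $C$ is polyhedral or $X$ is integrable. Even in those cases, the one-dimensional theory does not give the absolute constants of Theorem~\ref{th:bounds}. We do not obtain an exact formula for the survival probability, and the constants are not optimized. Some restriction on the $q_k$ in the lower bound of~\eqref{eq:two} is unavoidable (Example~\ref{ex:small}).

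Theorem~\ref{th:det} is proved in Section~\ref{sec:det}, Theorem~\ref{th:bounds} in Section~\ref{sec:walks}, and Theorem~\ref{th:main} in Section~\ref{sec:test}. The corollary and the examples are in Section~\ref{sec:abs}.

\section{The deterministic inequality}\label{sec:det}

Call a nonempty set $B\subset\{1,\dots,n\}$ \emph{bad} if $\sum_{i\in B}x_i\notin C$. The semigroup property says that if a bad set is split into two nonempty parts, then at least one part is bad. We combine this with the reverse martingale property of $U$-statistics, which is due to Hoeffding and Berk~\cite{Be}.

\begin{proof}[Proof of Theorem~\ref{th:det}]
For $A\subset\{1,\dots,n\}$ and $1\le m\le|A|$, let $u_m(A)$ be the proportion of bad sets among the $m$-element subsets of $A$. Put
\[
W(A)=\sum_{\ell/4\le m\le|A|}\frac{u_m(A)}m .
\]
Suppose that $A$ is bad and $k=|A|\ge\ell$. Then $u_k(A)=1$, and passing to complements in $A$ gives $u_m(A)+u_{k-m}(A)\ge1$ for $1\le m<k$. Let $I$ be the set of integers in $[k/4,3k/4]$. It is invariant under $m\mapsto k-m$ and has at least $(k-1)/2$ elements, so $\sum_{m\in I}u_m(A)\ge(k-1)/4$. Therefore
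\begin{equation}\label{eq:third}
W(A)\ge\frac4{3k}\cdot\frac{k-1}4+\frac1k>\frac13 .
\end{equation}

Now take $\sigma$ uniform in $\Sym_n$ and set $A_k=\{\sigma(1),\dots,\sigma(k)\}$. Given $A_n,\dots,A_k$, the set $A_{k-1}$ arises from $A_k$ by deleting a uniformly chosen element. A uniform $m$-subset of $A_{k-1}$ is then a uniform $m$-subset of $A_k$, whence
\[
\E[u_m(A_{k-1})\mid A_n,\dots,A_k]=u_m(A_k),\qquad m\le k-1 .
\]
Thus $W(A_n),W(A_{n-1}),\dots,W(A_\ell)$ is a nonnegative supermartingale with a deterministic initial value. By~\eqref{eq:third} and the maximal inequality for such supermartingales,
\[
\PP[A_k\text{ is bad for some }k\ge\ell]\le3W(\{1,\dots,n\}).
\]
A given $m$-element set is a cycle of $\sigma$ with probability $(m-1)!\,(n-m)!/n!=m^{-1}\binom nm^{-1}$. Hence $W(\{1,\dots,n\})$ is the mean number of bad cycles of length at least $\ell/4$. It remains to multiply by $n!$.
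\end{proof}

\section{Random walks: survival bounds}\label{sec:walks}

\begin{proof}[Proof of Theorem~\ref{th:bounds}]
\emph{The maximal inequality.} Apply Theorem~\ref{th:det} to $x_i=X_i$, take expectations and divide by $n!$. A uniform permutation has on average $1/k$ cycles of length $k$, and each of them is bad with probability $q_k$. This gives~\eqref{eq:max}.

\emph{The upper bound.} Let $T_0=0$ and $T_{r+1}=\inf\{j>T_r:S_j-S_{T_r}\notin C\}$, with $T_{r+1}=\infty$ if $T_r=\infty$. We claim that
\begin{equation}\label{eq:cyc}
\frac{q_k}k\le\sum_{r\ge1}\frac1r\,\PP[T_r=k].
\end{equation}
Fix steps $x_1,\dots,x_k$ whose sum is not in $C$, and extend them periodically to all integer indices. For an integer $i$, let $g(i)$ be the least $j>i$ with $x_{i+1}+\dots+x_j\notin C$. Then $g(i)\le i+k$, and the semigroup property gives
\begin{equation}\label{eq:nest}
i<j<g(i)\quad\Longrightarrow\quad g(j)\le g(i).
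\end{equation}
Call $j$ \emph{free} if no $i$ satisfies $i<j<g(i)$. By~\eqref{eq:nest}, any $j$ maximizing $g(j)-j$ is free.

If $j$ is free, then $g(j)$ is the next free index. Indeed, the indices strictly between $j$ and $g(j)$ are not free. Suppose that $i<g(j)<g(i)$. Then $i<j$ is excluded because $j$ is free, $i=j$ is impossible, and $i>j$ is excluded by~\eqref{eq:nest}.

The free indices form a $k$-periodic set with, say, $r\ge1$ elements in each period. The $r$ cyclic shifts of $(x_1,\dots,x_k)$ that start just after a free index all have $T_r=k$. Consequently
\[
\ind\{S_k\notin C\}\le\sum_{r\ge1}\frac1r\,\#\{\text{cyclic shifts of }(X_1,\dots,X_k)\text{ with }T_r=k\},
\]
where the $k$ shifts are counted by their starting index. Taking expectations proves~\eqref{eq:cyc}. The strong Markov property gives $\PP[T_r\le n]\le\PP[\tau\le n]^r$, so
\[
\sum_{k=1}^n\frac{q_k}k\le\sum_{r\ge1}\frac{\PP[\tau\le n]^r}r=-\log\PP[\tau>n].
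\]

\emph{The lower bound.} We use an induction of the kind familiar from the Lov\'asz local lemma. Put $a_{-2}=a_{-1}=1$ and $a_j=\PP[\tau>\min(2^j,n)]$ for $j\ge0$. For $j\ge-1$ put
\[
\varepsilon_j=3\sum_{2^{j-3}<k\le\min(2^{j+1},n)}\frac{q_k}k .
\]
The sum of $1/k$ over each interval $(2^i,2^{i+1}]$ is at most $1$, so $\varepsilon_j\le1/4$. Each $k$ occurs for four values of $j$, so $\sum_j\varepsilon_j\le12\sum_{k\le n}q_k/k$. We show that
\begin{equation}\label{eq:rec}
a_j-a_{j+1}\le\varepsilon_ja_{j-1},\qquad j\ge-1 .
\end{equation}
The left side vanishes if $2^j\ge n$, so let $2^j<n$. For $j=-1$ and $j=0$ it is at most $q_1$ and $q_2$, respectively, and~\eqref{eq:rec} holds. For $j\ge1$ it is the probability that $2^j<\tau\le\min(2^{j+1},n)$. On this event $\tau>2^{j-1}$, hence $S_{2^{j-1}}\in C$, and hence $S_\tau-S_{2^{j-1}}\notin C$. So the walk restarted at time $2^{j-1}$ is outside $C$ at some time in $(2^{j-1},\min(2^{j+1},n)]$. That walk is independent of the event $\{\tau>2^{j-1}\}$, and~\eqref{eq:max} yields~\eqref{eq:rec}.

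If $a_{j-1}\le2a_j$, then~\eqref{eq:rec} gives $a_{j+1}\ge(1-2\varepsilon_j)a_j\ge a_j/2$. By induction this holds for all $j\ge-1$. Since $1-2\varepsilon\ge e^{-3\varepsilon}$ for $0\le\varepsilon\le1/4$, we obtain $\PP[\tau>n]\ge\exp\{-3\sum_j\varepsilon_j\}$, as required.

\emph{The dichotomy.} Letting $n\to\infty$ in~\eqref{eq:max}, we find
\begin{equation}\label{eq:L}
q_\ell\le\PP[L\ge\ell]\le3\sum_{k\ge\ell/4}\frac{q_k}k .
\end{equation}
So convergence of the series implies $L<\infty$ almost surely.

Conversely, suppose that $\PP[L<m]>0$ for some $m\ge1$. Each of the walks $(S_{mi})_{i\ge1}$ and $(S_{(m+1)i})_{i\ge1}$ then stays in $C$ forever with positive probability. By the upper bound in~\eqref{eq:two}, both $\sum_iq_{mi}/i$ and $\sum_iq_{(m+1)i}/i$ converge. Write a large integer $k$ as $(2m+1)t+s$ with $0\le s\le2m<t$. Then $k=m(t-s)+(m+1)(t+s)$. The semigroup property gives $q_{i+j}\le q_i+q_j$, and therefore
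\[
\frac{q_k}k\le\frac{q_{m(t-s)}}{t-s}+\frac{q_{(m+1)(t+s)}}{t+s}.
\]
Summing over $t$ and the finitely many values of $s$ shows that $\sum_kq_k/k<\infty$.
\end{proof}

\begin{remark}\label{rem:means}
The proof works unchanged in a separable Banach space. If $K$ is a convex Borel set there, then $\{(x,t):t>0,\ x/t\in K\}$ is a semigroup. Applying Theorem~\ref{th:bounds} to the steps $(X_i,1)$ gives
\[
\PP[S_k/k\notin K\text{ for some }k\ge\ell]\le3\sum_{k\ge\ell/4}\frac1k\,\PP[S_k/k\notin K].
\]
Also, the sample means eventually lie in $K$ if and only if this series converges. Manole and Ramdas~\cite{MR} obtain time-uniform bounds for convex functionals of empirical measures by treating the functional itself as a reverse submartingale. Here only probabilities at fixed times enter, and no integrability is needed.
\end{remark}

\section{The integral test}\label{sec:test}

In this section $C$ is a closed convex cone. The case $C=\R^d$ is trivial, so assume $C^*\ne\{0\}$. Put $\Phi(v)=m_v(1)$. This function is continuous, vanishes at the origin and is nondecreasing along rays. The ratio in~\eqref{eq:J} does not change when $u$ is multiplied by a positive number, so
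\begin{equation}\label{eq:J2}
J(x)=\sup\{1/\Phi(v):\ v\in C^*,\ \ip xv=-1\}.
\end{equation}
Since $m_v(y)\le\max(y,1)\Phi(v)$, definition~\eqref{eq:J} also gives
\begin{equation}\label{eq:key}
\min\bigl(\ip xv^-,1\bigr)\le J(x)\,\Phi(v)\qquad\text{for }v\in C^*\text{ with }\Phi(v)>0 .
\end{equation}
We compare $q_k$ with the tail of $J(X)$ from both sides.

\begin{proposition}\label{pr:lower}
For every walk and every $k\ge1$, we have $q_k\ge\frac14\min\bigl(1,k\,\PP[J(X)>4k]\bigr)$.
\end{proposition}

\begin{proof}
Let $J(x)>4k$. By~\eqref{eq:J2} there is $v\in C^*$ with $\ip xv=-1$ and $\Phi(v)<1/(4k)$. By Markov's inequality, $\sum_{i<k}\min(\ip{X_i}v^+,1)<1$ with probability at least $3/4$. On this event $\ip{S_{k-1}}v<1$, so $x+S_{k-1}\notin C$.

Let $Z$ be the number of $i\le k$ with $J(X_i)>4k$, and let $z=\E Z$; we may assume $z>0$. Conditioning on each $X_i$ in turn gives $\E[Z;\,S_k\notin C]\ge3z/4$. Since $\E Z^2\le z+z^2$, the Cauchy--Schwarz inequality yields $q_k\ge\frac9{16}\frac z{1+z}\ge\frac14\min(1,z)$.
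\end{proof}

For the upper bound we must control all directions in $C^*$ at once. Put
\[
f_v(x)=\max\bigl(-1,\min(\ip xv,1)\bigr).
\]
These functions form a VC-subgraph class whose index depends only on $d$~\cite[Lemmas~2.6.15 and~2.6.18]{VW}. By~\cite[Theorems~2.6.7 and~2.14.1]{VW}, if $V\subset\R^d$ is compact and $F$ is a bounded Borel function with $|f_v|\le F$ for all $v\in V$, then for every integer $p\ge1$
\begin{equation}\label{eq:VC}
\E\sup_{v\in V}\Bigl|\sum_{i=1}^k\bigl(f_v(X_i)-\E f_v(X)\bigr)\Bigr|^{2p}\le A_{d,p}\,\E\Bigl(\sum_{i=1}^kF(X_i)^2\Bigr)^p .
\end{equation}
The main point is that, once each direction is truncated at its own natural level, all directions share an envelope $F$ whose mean is comparable to the drift of any single one.

\begin{proposition}\label{pr:upper}
Assume \textup{(d)}. For every integer $p\ge1$ there is a constant $A$, depending on $p$, $C$ and the law of $X$, such that
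\[
q_k\le Ak^{-p}+Ak\,\E\min\bigl(1,(J(X)/k)^p\bigr),\qquad k\ge1 .
\]
\end{proposition}

\begin{proof}
The constant $A$ may change from line to line.

\emph{Step 1: a uniform drift.} Let $u\in C^*$ be nonzero. If $\E\ip Xu^+<\infty$, then~\eqref{eq:J} gives $\ip Xu^-\le J(X)\,\E\ip Xu^+$ almost surely. In that case $\ip Xu$ is integrable, and by (d) its mean is positive. Thus
\begin{equation}\label{eq:alt}
\text{either}\quad\E\ip Xu^+=\infty\quad\text{or}\quad\E\ip Xu^-<\E\ip Xu^+<\infty .
\end{equation}
In particular, $\Phi>0$ on $C^*\setminus\{0\}$. We claim that there are $\delta\in(0,1)$ and $r>0$ such that
\begin{equation}\label{eq:drift}
\E\min\bigl(\ip Xv^-,1\bigr)\le(1-\delta)\Phi(v)\qquad\text{for }v\in C^*,\ |v|\le r .
\end{equation}
By compactness of the unit sphere, it suffices to consider sequences $v_j=u_j/b_j$, where $b_j\to\infty$ and the unit vectors $u_j\in C^*$ converge to some $u$. By~\eqref{eq:key},
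\[
R_j:=\frac{\min(\ip X{v_j}^-,1)}{\Phi(v_j)}=\frac{\min(\ip X{u_j}^-,b_j)}{m_{u_j}(b_j)}\le J(X).
\]
Fatou's lemma gives $\liminf_jm_{u_j}(b_j)\ge\E\ip Xu^+$. Hence $\limsup_jR_j\le\ip Xu^-/\E\ip Xu^+$, where the right side is zero if the denominator is infinite. Since $J(X)$ is integrable, the reverse Fatou lemma and~\eqref{eq:alt} give $\limsup_j\E R_j<1$. This proves~\eqref{eq:drift}.

\emph{Step 2: a common envelope.} Choose an integer $n_0$ with $1/n_0<\min\{\Phi(v):v\in C^*,\ |v|=r\}$. For $n\ge n_0$ put
\[
V_n=\{v\in C^*:\Phi(v)=1/n\}.
\]
This set is compact, lies in the ball of radius $r$, and meets every ray of $C^*$. By~\eqref{eq:drift},
\begin{equation}\label{eq:means}
\E f_v(X)\ge\delta/n\quad\text{and}\quad\E|f_v(X)|\le2/n\qquad\text{for }v\in V_n .
\end{equation}
Among the bases of the linear span of $V_n$ that consist of points of $V_n$, choose one, $v_1,\dots,v_e$, spanning a parallelotope of maximal volume. As in Auerbach's lemma, Cramer's rule shows that each $v\in V_n$ has coordinates in $[-1,1]$ in this basis. Consequently, for all $v\in V_n$,
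\[
|f_v|\le F_n:=\min\bigl(1,|f_{v_1}|+\dots+|f_{v_e}|\bigr),\qquad\text{and}\qquad\E F_n(X)\le2d/n .
\]

\emph{Step 3: concentration.} Since $0\le F_n\le1$, expanding the power shows that
\[
\E\Bigl(\sum_{i=1}^kF_n(X_i)^2\Bigr)^p\le A\sum_{j=1}^p(k/n)^j\le A(k/n)^p,\qquad k\ge n .
\]
By~\eqref{eq:VC}, \eqref{eq:means} and Markov's inequality,
\[
\PP\Bigl[\inf_{v\in V_n}\sum_{i=1}^kf_v(X_i)\le\frac{\delta k}{2n}\Bigr]\le A(n/k)^p,\qquad k\ge n .
\]
It follows that, for all $k\ge1$ and $n\ge n_0$,
\begin{equation}\label{eq:pi}
\pi(k,n):=\PP\Bigl[\inf_{v\in V_n}\sum_{i=1}^{k-1}f_v(X_i)\le1\Bigr]\le A\min\bigl(1,(n/k)^p\bigr).
\end{equation}
Indeed, the previous bound applies if $k-1\ge2n/\delta$, and otherwise $n/k$ is bounded below.

\emph{Step 4: the choice of scale.} Let $n$ be the least of the numbers $n_0,2n_0,4n_0,\dots$ that exceeds $\max_{i\le k}J(X_i)$. For $v\in V_n$ and $i\le k$, inequality~\eqref{eq:key} gives $\ip{X_i}v>-1$, and therefore $f_v(X_i)\le\ip{X_i}v$.

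Suppose that $S_k\notin C$. Since $C$ is closed and convex, $\ip{S_k}v<0$ for some $v\in V_n$. Then $\sum_{i\le k}f_v(X_i)<0$, and after removing any one term the sum is at most $1$. If $n=n_0$, remove the last term. If $n>n_0$, remove a term with $n/2\le J(X_i)<n$. A union bound over $i$ and the possible values of $n$, together with the independence of the steps, gives
\[
q_k\le\pi(k,n_0)+k\sum_{j\ge1}\PP\bigl[2^{j-1}n_0\le J(X)<2^jn_0\bigr]\,\pi(k,2^jn_0).
\]
Inserting~\eqref{eq:pi} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Statements (b) and (c) are equivalent by Theorem~\ref{th:bounds}.

\emph{\textup{(b)} implies \textup{(a)}.} Choose $m$ with $\PP[L\le m]>0$ and condition on $S_m$.

\emph{\textup{(a)} implies \textup{(b)}.} The cone has nonempty interior. Otherwise it lies in a hyperplane $u^\perp$, and (a) would force $\ip{X_n}u=0$ for all $n\ge2$, an event of probability zero. Also, $\PP[\ip Xu>0]>0$ for each nonzero $u\in C^*$, since otherwise $\ip{S_n}u\to-\infty$. By the separation theorem, the convex hull of the support of $X$ meets the interior of $C$. Taking rational coefficients, we find a finite sum $z$ of support points that lies in this interior. For large integers $j$, the point $jz-x$ is interior to $C$ as well. Hence $\PP[S_m-x\in C]>0$ for some $m$. The decomposition
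\[
S_{m+n}=(S_m-x)+(x+S_{m+n}-S_m)
\]
now shows that $\PP[L\le m]>0$, and (b) follows from Theorem~\ref{th:bounds}.

\emph{\textup{(b)} implies \textup{(d)}.} Let $u\in C^*$ be nonzero, and suppose that $\ip Xu$ is integrable with nonpositive mean. As $\ip Xu$ is not almost surely zero, $\liminf_n\ip{S_n}u=-\infty$ almost surely~\cite[Section~XII.2]{Fe}, contrary to (b). Next, (b) implies $q_k\to0$, so Proposition~\ref{pr:lower} gives $k\,\PP[J(X)>4k]\le4q_k$ for large $k$. Therefore, for every $\alpha\ge0$,
\begin{equation}\label{eq:one}
\sum_kk^{\alpha-1}q_k<\infty\quad\Longrightarrow\quad\E J(X)^{1+\alpha}<\infty .
\end{equation}
Since (c) holds, the case $\alpha=0$ gives (d).

\emph{\textup{(d)} implies \textup{(c)}.} Let $\alpha\ge0$ and choose an integer $p>\alpha+1$. Then $\sum_kk^\alpha\min(1,(y/k)^p)\le A(1+y^{1+\alpha})$ for all $y\ge0$. By Proposition~\ref{pr:upper},
\begin{equation}\label{eq:other}
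\sum_kk^{\alpha-1}q_k\le A\bigl(1+\E J(X)^{1+\alpha}\bigr).
\end{equation}
The case $\alpha=0$ gives (c).

Finally, let $\alpha>0$. The second equivalence in~\eqref{eq:mom} follows from~\eqref{eq:one} and~\eqref{eq:other}. For the first, multiply~\eqref{eq:L} by $\ell^{\alpha-1}$, sum over $\ell$, and use $\sum_{\ell\le4k}\ell^{\alpha-1}\le Ak^\alpha$.
\end{proof}

\begin{remark}\label{rem:tail}
Suppose that (d) holds and that $\PP[J(X)>t]$ is regularly varying with index less than $-1$. Propositions~\ref{pr:lower} and~\ref{pr:upper}, inequality~\eqref{eq:L} and Karamata's theorem then show that both $q_n$ and $\PP[L\ge n]$ have the exact order $n\,\PP[J(X)>n]$.
\end{remark}

\section{Absorption of the origin and two examples}\label{sec:abs}

The proof of the corollary needs only the half-space case of Theorem~\ref{th:main} and a zero--one law. Related results on projections and hulls can be found in~\cite[Sections~8 and~9]{LW}.

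\begin{proof}[Proof of Corollary~\ref{cor:abs}]
Suppose that the half-space with inner normal $u$ satisfies (d). Then $\ip{S_n}u$ is a nondegenerate walk that is almost surely bounded below. It therefore drifts to $+\infty$ and stays strictly positive with positive probability~\cite[Section~XII.2]{Fe}. On that event the origin is never absorbed.

For the converse, consider the random convex cone
\[
D=\{u\in\R^d:\inf_n\ip{S_n}u>-\infty\}.
\]
It does not change when finitely many steps are permuted. Let $B$ be a closed ball and $c$ an integer. By compactness of $B$, the set of trajectories for which some $u\in B$ satisfies $\inf_n\ip{S_n}u\ge-c$ is closed in the product topology. Hence $\{D\cap B\ne\varnothing\}$ is an event, and by the Hewitt--Savage law it has probability $0$ or $1$. Using balls with rational centres and radii, we see that the closure of $D$ is almost surely equal to a deterministic cone $D_0$.

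If $D_0=\{0\}$, then the trajectory lies in no half-space, so its convex hull is $\R^d$. Otherwise fix a nonzero $u$ in the relative interior of $D_0$. A convex set contains the relative interior of its closure, so $u\in D$ almost surely. The half-space with inner normal $u$ then satisfies (a), and hence (d).
\end{proof}

\begin{example}\label{ex:round}
A walk can settle in every fixed supporting half-space of a cone and still leave the cone infinitely often. Let $C=\{(z,t)\in\R^2\times\R:|z|\le t\}$, so that $C^*=C$. Let $\Theta$ be uniform on the unit circle, and let $R$ be independent of $\Theta$ with $\PP[R>r]=(e/r)^{1/2}$ for $r\ge e$. Put $\lambda=\log R$ and
\[
X=R\,\bigl((1+\lambda^{-2})\Theta,\,1\bigr).
\]
Take $u=(w,1)$ with $|w|\le1$. Then $\ip Xu\le3R$, and $\ip Xu\ge R$ whenever $\ip\Theta w\ge0$. So $\ip Xu$ is not integrable, and $y/m_u(y)$ is comparable to $1+\sqrt y$, uniformly in $w$ and $y>0$.

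We have $\ip Xu^-\le R\lambda^{-2}$, with equality for $w=-\Theta$. Hence $J(X)$ is comparable to $\sqrt R/\lambda$, which has infinite mean. By Theorems~\ref{th:bounds} and~\ref{th:main}, $L=\infty$ almost surely.

For fixed $w$, however, the conditional probability of $\ip Xu<0$ given $R$ is $O(1/\lambda)$. The expectation in (d) for the corresponding half-space is therefore at most a constant times $\E[\sqrt R/\lambda^2]$, which is finite.
\end{example}

\begin{example}\label{ex:small}
The condition $q_k\le1/48$ in Theorem~\ref{th:bounds} cannot be weakened to $\sup_kq_k<1$, whatever constant replaces $36$. Let $C=\{(a,b)\in\R^2:|a|\le b\}$, and put $h_0=1$ and $h_j=2^{j+1}h_{j-1}$. Let $X=0$ with probability $1/2$. For each level $j\ge1$, let $X$ take each of the two values $(\pm2h_j,h_j)$ with probability $2^{-j-2}$. The first nonzero step leaves $C$, so $\PP[\tau>n]=2^{-n}$.

Now let $2^j\le k<2^{j+1}$ with $j\ge1$. Consider the event that each of the two values of level $j$ occurs exactly once among the first $k$ steps, and that all other steps are zero or have lower level. Its probability is
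\[
k(k-1)\,4^{-j-2}(1-2^{-j})^{k-2}\ge2^{-9}.
\]
On this event $S_k=(a,b)$ satisfies $|a|\le2kh_{j-1}\le2h_j\le b$. Since also $q_1=1/2$, we have $q_k\le1-2^{-9}$ for all $k$. The survival probability is nevertheless exponentially small, while the left side of~\eqref{eq:two} decays at most polynomially.
\end{example}

\end{document}
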